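\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{questions}{Questions}

\newcommand{\sof}{\operatorname{sof}}
\newcommand{\hlp}{\operatorname{hlp}}
\newcommand{\Fol}{\operatorname{F\text{\o}l}}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title{An amenable group with doubly exponential sofic profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F69, 43A07, 81P40}

\begin{abstract}
We construct a finitely generated elementary amenable group whose sofic profile, hyperlinear profile and F\o lner function all lie between $\exp(\exp(r^c))$ and $\exp(\exp(r^C))$, for some constants $c,C>0$. Thus the finite models of an amenable group, by permutations or by unitary matrices, may need a size that is superexponential in every power of the precision. The lower bound comes from a fixed finite set of relations which implies, by derivations of polynomial length in $N$, the relations of a low-degree test for $2^N$ qubits.
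\end{abstract}

\maketitle

\section*{Introduction}

In this paper we study how large a finite approximate model of an amenable group has to be. We denote by $d_H$ the normalized Hamming distance on $\operatorname{Sym}(n)$. On $n\times n$ matrices, $\tau$ is the normalized trace and $\|Y\|=\tau(Y^*Y)^{1/2}$.

\begin{definition}
Let $E$ be a finite subset of a group $\Gamma$, with $1\in E$, and let $r\ge1$. The \emph{sofic profile} $\sof_E(r)$ is the least $n$ for which there is a map $f\colon E\to\operatorname{Sym}(n)$ with $f(1)=1$ and
$$d_H(f(gh),f(g)f(h))\le r^{-1}\ \text{ if } g,h,gh\in E,\qquad d_H(f(g),f(h))\ge1-r^{-1}\ \text{ if } g\ne h.$$
The \emph{hyperlinear profile} $\hlp_E(r)$ is the least $n$ for which there is a map $f\colon E\to U(n)$ with $f(1)=1$ and
$$\|f(gh)-f(g)f(h)\|\le r^{-1}\ \text{ if } g,h,gh\in E,\qquad \|f(g)-f(h)\|\ge1\ \text{ if } g\ne h.$$
\end{definition}

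The first invariant is due to Cornulier \cite{Cor}. The second is a variant of the one of Slofstra and Vidick \cite{SV}; see also \cite{AC}.

Suppose that $\Gamma$ has a finite generating set $S$. We call a finite non-empty set $\Omega\subset\Gamma$ an \emph{$r$-F\o lner set} if $|\Omega\setminus g\Omega|\le|\Omega|/r$ for each $g\in S$, and we write $\Fol_\Gamma(r)$ for the least size of such a set. F\o lner sets give approximate actions, so both profiles of an amenable group are finite and are bounded in terms of $\Fol_\Gamma$. This bound can be very far from the truth: a residually finite group has bounded profiles, whatever its F\o lner function.

Lower bounds are harder to obtain, and Cornulier \cite{Cor} posed the problem of finding them. Slofstra \cite{Slo} constructed a group with hyperlinear profile at least $\exp(r^c)$ for some $c>0$. For amenable groups, the strongest result known to us is that of Douglas and Mghirbi \cite{DM}, who obtain a nearly exponential sofic profile. Their example has a doubly exponential F\o lner function, and yet all its finite subsets have sofic profile $\exp(O(r\log r))$ \cite[Section 7.3]{DM}. These results leave the following question.

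\begin{question}
Is the sofic profile of an amenable group always bounded by the exponential of a power of $r$?
\end{question}

The answer is negative, even if unitary matrices are allowed in place of permutations.

\begin{main}\label{main}
There exist a finitely generated (locally finite)-by-metabelian group $\Gamma$, a finite subset $E\subset\Gamma$ and constants $c,C>0$ such that, for all large $r$,
$$\exp(\exp(r^c))\ \le\ \hlp_E(r),\ \sof_E(r),\ \Fol_\Gamma(r)\ \le\ \exp(\exp(r^C)).$$
The upper bounds for the profiles hold for every finite subset of $\Gamma$ containing $1$.
\end{main}

So the models of $\Gamma$ given by F\o lner sets are optimal, up to replacing $r$ with a power of $r$.

The proof uses one deep external result, the quantum soundness of the tensor code test of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. The idea of certifying exponentially many qubits by a low-degree test is due to Natarajan and Vidick \cite{NV}. Chapman, Vidick and Yuen \cite{CVY} used such tests to obtain efficiently stable presentations of finite groups. Those presentations grow with the number of qubits, whereas a profile only sees a fixed finite set of relations. Our contribution is an amenable group in which one finite set of relations implies the test at every scale, at polynomial cost.

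\subsubsection*{Section \ref{group}} We define $\Gamma$ as a group of triangular $4\times4$ matrices over a ring of operators, in the style of Abels \cite{Ab}. We then bound its F\o lner function.

\subsubsection*{Section \ref{ring}} From finitely many identities in that ring we derive the identities of the multi-affine code over arbitrarily large finite fields, together with a family of $2^N$ dual elements.

\subsubsection*{Section \ref{rel}} We turn these derivations into derivations of relations of $\Gamma$.

\subsubsection*{Section \ref{low}} We apply the tensor code test and an entropy inequality to obtain the lower bound.

\begin{questions}${}$

\noindent 1. Can the group in Theorem \ref{main} be taken solvable?

\noindent 2. Is there an amenable group whose sofic profile is larger than doubly exponential?
\end{questions}

\section*{Preliminaries}

We write $F_S$ for the free group on $S$, and $[g,h]=ghg^{-1}h^{-1}$. Let $\Sigma\subset F_S$ be finite. An \emph{$\varepsilon$-representation of $\Sigma$} is a homomorphism $\phi\colon F_S\to U(n)$ such that $\|\phi(\rho)-1\|\le\varepsilon$ for all $\rho\in\Sigma$. If $g^{-1}h$ is a product of $L$ conjugates of elements of $\Sigma^{\pm1}$, then $\|\phi(g)-\phi(h)\|\le L\varepsilon$.

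\begin{lemma}\label{profiles}
Let $\Gamma$ be generated by the finite set $S$.
\begin{enumerate}
\item For every $E$ there is $C$ such that $\hlp_E(r)\le\sof_E(2r^2)$ and $\sof_E(r)\le\Fol_\Gamma(Cr)$.
\item Let $\Sigma\subset F_S$ be a finite set of relations of $\Gamma$, and let $w\in F_S$ be non-trivial in $\Gamma$. There are $E$ and $C$ such that, for $r\ge2C$, the set $\Sigma$ has a $(C/r)$-representation $\phi$ of dimension $\hlp_E(r)$ with $\|\phi(w)-1\|\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Permutation matrices satisfy $\|Y-Y'\|^2=2d_H(Y,Y')$, which gives the first inequality. If $C$ is twice the largest word length in $E$ and $\Omega$ is $Cr$-F\o lner, then each $g\in E$ moves at most $|\Omega|/2r$ points out of $\Omega$. Extending the partial left multiplications to permutations of $\Omega$ gives the second.

(2) Let $E$ consist of $1$, $S^{\pm1}$ and the values of all prefixes of the words in $\Sigma\cup\{w\}$. Given $f\colon E\to U(n)$ as in the definition, let $\phi$ agree with $f$ on $S$. By induction on the length, $\|\phi(g)-f(g)\|\le2|g|/r$ for each such prefix $g$.
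\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{round}
Let $A$ be a finite elementary abelian $2$-group. Suppose that $f\colon A\to U(n)$ satisfies $\|f(a)f(a')-f(a+a')\|\le\delta$ for all $a,a'$. Then there is a representation $\pi\colon A\to U(n)$ with $\|f(a)-\pi(a)\|\le|A|^4\delta$ for all $a$.
\end{lemma}

\begin{proof}
We have $\|f(0)-1\|\le\delta$. Suppose that $\pi$ is defined on a subgroup $B$, with error at most $\delta'$, where $\delta'\ge\delta$. Take $a\notin B$ and put $Y=f(a)$. Then $\|Y-Y^*\|\le2\delta$, and $\|\pi(b)Y\pi(b)-Y\|\le2\delta+2\delta'$ for $b\in B$.

Let $Y'$ be the average of $\pi(b)\frac{Y+Y^*}2\pi(b)$ over $b\in B$. It is Hermitian, it commutes with $\pi(B)$, and $\|Y'-Y\|\le5\delta'$. Define $\pi(a)=\operatorname{sign}(Y')$, with $\operatorname{sign}(0)=1$. This is a unitary nearest to $Y'$, so $\|\pi(a)-Y\|\le10\delta'$. We have extended $\pi$ to a subgroup of order $2|B|$ with error at most $12\delta'$, and $12\le2^4$.
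\end{proof}

\begin{lemma}\label{entropy}
Let $p$ be a probability measure on a finite $\FF_2$-vector space, and let $h_1,\dots,h_m$ be linearly independent vectors. If $\sum_f\min(p(f),p(f+h_i))\ge1/2$ for every $i$, then the support of $p$ has at least $2^{m/2}$ points.
\end{lemma}

\begin{proof}
Extend the $h_i$ to a basis. By the chain rule, the binary entropy of $p$ is at least the sum, over $i\le m$, of the entropy of the $i$-th coordinate conditioned on all the others. A bit with distribution $(a,1-a)$ has entropy at least $2\min(a,1-a)$. Hence the $i$-th term is at least $\sum_f\min(p(f),p(f+h_i))$.
\end{proof}

A \emph{measurement} on $\CC^n$ is a finite family of orthogonal projections with sum $1$. For $q$ a power of $2$, let $\chi(a)=(-1)^{\operatorname{Tr}(a)}$ be the standard character of $\FF_q$. Unitary representations of $(\FF_q,+)$ correspond to measurements $(A_a)_{a\in\FF_q}$ through $\widehat A(\alpha)=\sum_a\chi(\alpha a)A_a$, and similarly for $\FF_q^2$. For two such measurements,
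\begin{equation}\label{parseval}
\sum_a\tau(A_aA'_a)=1-\tfrac12\,\EE_\alpha\|\widehat A(\alpha)-\widehat A'(\alpha)\|^2 .
\end{equation}
All expectations are with respect to uniform measures.

By a \emph{line} in $\FF_q^N$ we always mean an axis-parallel line. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. A non-zero multi-affine polynomial vanishes on at most a fraction $N/q$ of $\FF_q^N$.

\begin{main}[Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}]\label{test}
There are constants $c_0,C_0>0$ with the following property. Suppose we are given these measurements on $\CC^n$:
\begin{itemize}
\item $A^u$, indexed by $\FF_q$, for each $u\in\FF_q^N$;
\item $B^\ell$, indexed by the affine functions $\ell\to\FF_q$, for each line $\ell$;
\item $M^{u,u'}$, indexed by $\FF_q^2$, for each pair $u,u'\in\FF_q^N$.
\end{itemize}
Suppose that the sums
$$\sum_f\tau(B^\ell_fA^u_{f(u)})\quad(u\in\ell),\qquad \sum_{a,a'}\tau(M^{u,u'}_{a,a'}A^u_a),\qquad\sum_{a,a'}\tau(M^{u,u'}_{a,a'}A^{u'}_{a'})$$
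are all at least $1-\delta$. Then there is a measurement $(G_f)$ on $\CC^n$, indexed by the multi-affine polynomials $f$ in $N$ variables over $\FF_q$, such that
$$\EE_u\sum_f\tau(G_fA^u_{f(u)})\ge1-C_0N^{C_0}\big(\delta^{c_0}+q^{-c_0}+e^{-c_0N}\big).$$
\end{main}

This is the main theorem of \cite{JNVWY} for the $N$-th tensor power of the Reed--Solomon code of length $q$ and dimension $2$, with the free integer parameter of that theorem set to $24N^3$. The hypotheses are needed there only on average.

\section{The group}\label{group}

Let $\FF_4=\FF_2(\zeta)$, and let $\Lambda=\FF_4[x^\xi:\xi\in\ZZ[1/3]]$ be the group algebra of $\ZZ[1/3]$. The ideal $(1+x+x^2)$ is proper, because $x\mapsto\zeta$ extends to a homomorphism $\Lambda\to\overline{\FF}_2$. Fix an $\FF_4$-linear form $\psi$ on $\Lambda$ that vanishes on this ideal and has $\psi(1)=1$. Let
$$V=\FF_4\,o\ \oplus\ \bigoplus_{I\subset\ZZ}\Lambda\,[I],$$
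where $o$ is one extra basis vector and $I$ runs over all subsets of $\ZZ$.

We define $\FF_4$-linear operators on $V$. The first four are invertible and fix $o$. For $f\in\Lambda$,
\begin{itemize}
\item $t(f[I])=f[I+1]$;
\item $s(x^\xi[I])=x^{\xi/3}[I]$;
\item $x(f[I])=xf[I]$;
\item $y(f[I])=xf[I]$ if $0\in I$, and $y(f[I])=f[I]$ otherwise.
\end{itemize}
The next five send $o$ to zero, and are also zero in every case not listed:
\begin{itemize}
\item $\sigma(f[I])=f[I\cup\{0\}]$ if $0\notin I$;
\item $J(f[I])=f[I\cup[0,\infty)]$ if $I\cap[0,\infty)=\emptyset$;
\item $P_0(f[I])=f[I]$ if $I\cap[0,\infty)=\emptyset$;
\item $P_1(f[I])=f[I]$ if $I\supset[0,\infty)$;
\item $\kappa(f[I])=\psi(f)\,o$.
\end{itemize}
Here $[0,\infty)$ is the set of non-negative integers. The operators $\sigma,J,\kappa$ have square zero. The operator $p_i=1+\zeta^2P_i$ acts as $\zeta$ on the image of $P_i$ and as $1$ on its kernel, and $P_i=\zeta(1+p_i)$. So
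$$T=\{t,\ s,\ x,\ y,\ \zeta,\ p_0,\ p_1,\ 1+\sigma,\ 1+J,\ 1+\kappa\}$$
consists of units of the ring $R=\operatorname{End}(V)$.

\begin{definition}
The group $\Gamma\le GL_4(R)$ is generated by the following finite set $S$ of matrices:
\begin{itemize}
\item for $1\le i\le4$ and $g\in T$, the diagonal matrix $D_i(g)$ with $g$ in position $i$ and $1$ elsewhere;
\item for $1\le i<j\le4$, the elementary matrix $e_{ij}$ with entry $1$ in position $(i,j)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{folner}
The group $\Gamma$ has a normal locally finite subgroup with metabelian quotient. Moreover $\Fol_\Gamma(r)\le\exp(\exp(r^C))$ for some $C$ and all large $r$.
\end{theorem}

\begin{proof}
Let $Q=\langle t,s,x,y,\zeta,p_0,p_1\rangle$. Consider the abelian group of operators that multiply $o$ by a power of $\zeta$, and each $\Lambda[I]$ by an element $\zeta^mx^\xi$ depending on $I$. It contains $x,y,\zeta,p_0,p_1$. It is normalized by $t$ and $s$, which commute and generate a copy of $\ZZ^2$ modulo it. Hence $Q$ is metabelian and has no element of order $2$. We view $Q^4$ as a group of diagonal matrices in $\Gamma$.

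The remaining generators $D_i(1+\sigma)$, $D_i(1+J)$, $D_i(1+\kappa)$ and $e_{ij}$ are involutions. Let $K$ be the subgroup generated by their $Q^4$-conjugates. It is normal, and $\Gamma=KQ^4$. Let $\mathfrak n_L$ be the non-unital $\FF_2$-algebra generated by the elements $\nu-1$, where $\nu$ is a conjugate of one of these involutions by a word of length at most $L$ in the generators of $Q^4$.

In the $i$-th factor of $V^4$, we give the summand $\Lambda[I]$ the height
$$(4-i)(2L+3)+|I\cap[-L,L]|,$$
and we give $\FF_4\,o$ the height $(4-i)(2L+3)+2L+2$. Each generator $\nu-1$ strictly increases the height. Indeed, the conjugates of $\sigma$ and $J$ that occur add a point of $[-L,L]$ to $I$ and remove none. The conjugates of $\kappa$ kill $o$ and have image in $\FF_4\,o$. The conjugates of $e_{ij}-1$ map the $j$-th factor to the $i$-th one.

So every product of $8L+12$ generators of $\mathfrak n_L$ vanishes. There are $\exp(O(L))$ generators, and therefore $1+\mathfrak n_L$ is a finite $2$-group of order at most $\exp(\exp(O(L^2)))$.

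It follows that $K$ is a locally finite $2$-group, that $K\cap Q^4=1$, and that $\Gamma/K\cong Q^4$ is metabelian. Moreover, moving the letters of $Q^4$ to the right shows that every element of $K$ of word length at most $L$ lies in $1+\mathfrak n_L$.

A finitely generated metabelian group has $r$-F\o lner sets in balls of radius polynomial in $r$. This follows from Cavaleri's description of F\o lner sets in abelian extensions \cite[Theorem 2.1]{Cav}: if $A_0$ lifts a $2r$-F\o lner box of the abelianization, then one multiplies $A_0$ by a box of side $2r|A_0|^2$ on the elements of $A_0^{-1}SA_0$ that lie in the commutator subgroup.

Take such a set in $\Gamma/K$ and lift it injectively to a set $A\subset\Gamma$ of elements of polynomial length. Let $H$ be the subgroup generated by $A^{-1}SA\cap K$. If $g\in S$ and $a,a'\in A$ satisfy $gaK=a'K$, then $gaH=a'H$. Thus $AH$ is an $r$-F\o lner set of $\Gamma$. Since $H\subset1+\mathfrak n_L$ with $L$ polynomial in $r$, its size is at most $\exp(\exp(r^C))$.
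\end{proof}

Together with Lemma \ref{profiles}(1), this gives the following.

\begin{corollary}\label{upper}
The group $\Gamma$ is elementary amenable. There is $C$ such that, for every finite $E\subset\Gamma$ containing $1$, both $\sof_E(r)$ and $\hlp_E(r)$ are at most $\exp(\exp(r^C))$ for all large $r$.
\end{corollary}

\section{Identities in the ring}\label{ring}

We now work in the group ring $\FF_2[F_T]$, which maps to $R$. In this group ring, each of $\sigma,J,\kappa$ denotes the sum of $1$ and the corresponding letter of $T$, and $P_i$ denotes $\zeta(1+p_i)$.

The following identities hold in $R$, as one checks on $o$ and on the vectors $f[I]$:
\begin{gather}
xz=zx\quad(z=t,\ y,\ \sigma,\ P_1),\qquad y\sigma=x\sigma y,\qquad\sigma^2=0;\label{r1}\\
P_1z(1+P_1)=0\quad(z=1,\ t,\ \sigma t),\qquad(1+P_0)zP_0=0\quad(z=1,\ t^{-1},\ t^{-1}\sigma);\label{r2}\\
P_1JP_0=J,\qquad P_1\sigma^m\,tJt^{-1}\,\sigma^{m'}P_0=(m+m')J\quad(m,m'\in\{0,1\});\label{r3}\\
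xs=sx^3,\qquad\kappa(1+x+x^2)=0,\qquad sJ=Js.\label{r4}
\end{gather}
For \eqref{r3}, note that $tJt^{-1}$ fills the empty half-line $[1,\infty)$, so exactly one $\sigma$ is needed to fill the site $0$. Let $\mathcal R\subset\FF_2[F_T]$ be the finite set of the differences of the two sides of these identities.

Let $N\ge2$ and $k\ge0$ be integers such that $b:=2\cdot3^k\le N$. In this section and the next, \emph{polynomial} as a bound means at most $CN^C$. The constant $C$ may depend on the statement, but not on $N$, on $k$, or on the elements chosen.

An element of $\FF_2[F_T]$ is \emph{short} if it is a sum of polynomially many words of polynomial length. We write $z\equiv z'$ if $z+z'$ is a sum of polynomially many terms $g\rho g'$, where $\rho\in\mathcal R$ and $g,g'$ are words of polynomial length. We may multiply a congruence by a short element on either side. We may also concatenate polynomially many congruences that obey a common bound.

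Since $2$ is a primitive root modulo $3^{k+1}$, the cyclotomic polynomial $\Phi=1+x^{3^k}+x^{2\cdot3^k}$ is irreducible over $\FF_2$. Put $q=2^b$. We identify $\FF_q=\FF_2[x]/(\Phi)$ with the polynomials of degree less than $b$, and so with an additive subgroup of $\FF_2[F_T]$.

For $a=\sum_ca_cx^c\in\FF_q$ and $m\in\{0,1\}$ we define the words
$$g_a=\Big(\prod_{c:\,a_c=1}y^c(1+\sigma)y^{-c}\Big)\,t,\qquad h_m=t^{-1}(1+\sigma)^m,$$
with the factors in increasing order of $c$. By \eqref{r1}, a power of $x$ with polynomial exponent can be moved across $P_1$, and across any product of at most $N$ words $g_a$, at polynomial cost.

\begin{lemma}\label{gates}
\leavevmode
\begin{enumerate}
\item $g_a\equiv(1+a\sigma)t$.
\item If $G$ is a product of at most $N$ words $g_a$, then $P_1G\equiv P_1GP_1$. If $H$ is a product of at most $N$ words $h_m$, then $HP_0\equiv P_0HP_0$.
\item $\kappa s^k\Phi\equiv0$.
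\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{r1}, $y^c\sigma y^{-c}\equiv x^c\sigma$ for $c<b$. Also $(1+a'\sigma)(1+x^c\sigma)\equiv1+(a'+x^c)\sigma$ for $a'\in\FF_q$. Apply these to the factors of $g_a$, from left to right.

(2) Write $P=P_1$ and $\bar P=1+P$. We must show that $PG\bar P\equiv0$. If $G$ has at most one factor, this follows from (1), \eqref{r1} and \eqref{r2}.

Treating the factors one at a time would have exponential cost, so we use repeated halving, as in Savitch's argument \cite{Sav}. Write $G=G'G''$, where the numbers of factors of $G'$ and $G''$ differ by at most one. In $\FF_2[F_T]$ we have
$$PG\bar P=PG'\cdot(PG''\bar P)+(PG'\bar P)\cdot G''\bar P .$$
The element $P$ is a sum of two words, and $\bar P$ is a sum of three. So each halving multiplies the number of terms $g\rho g'$ by at most $5$, and lengthens $g$ and $g'$ by at most $|G|+2$. There are at most $\lceil\log_2N\rceil$ halvings, so both quantities remain polynomial.

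The proof for $H$ is the same. It uses $P=P_0$ and the identity
$$\bar PH'H''P=\bar PH'\cdot(\bar PH''P)+(\bar PH'P)\cdot H''P.$$

(3) Fewer than $3^k$ applications of $xs=sx^3$ give $s^kx^{3^k}\equiv xs^k$. Hence $\kappa s^k\Phi\equiv\kappa(1+x+x^2)s^k\equiv0$.
\end{proof}

For $\alpha,\gamma\in\FF_q$, $u\in\FF_q^N$ and $v\in\{0,1\}^N$, we define the short elements
$$\xi(\alpha,u)=\kappa s^k\alpha P_1\,g_{u_1}\cdots g_{u_N},\qquad\eta(v)=J\,h_{v_N}\cdots h_{v_1}P_0,\qquad\omega(\gamma)=\kappa s^k\gamma J .$$
Let $\ell$ be a line in direction $i$. The words $G'=g_{u_1}\cdots g_{u_{i-1}}$ and $G''=g_{u_{i+1}}\cdots g_{u_N}$ are the same for all $u\in\ell$. For $\beta,\gamma\in\FF_q$ we put
$$\xi_\ell(\beta,\gamma)=\kappa s^k\big(\beta P_1G'\,t\,G''+\gamma P_1G'\,\sigma t\,G''\big).$$
The maps $\alpha\mapsto\xi(\alpha,u)$, $\xi_\ell$ and $\omega$ are additive. Finally, let
$$\lambda_v(u)=\prod_{i=1}^N(u_i+v_i).$$
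These $2^N$ multi-affine polynomials are linearly independent over $\FF_q$, because $u_i$ and $u_i+1$ form a basis of the affine functions of $u_i$.

\begin{theorem}\label{code}
With the products inside $\xi_\ell$ and $\omega$ computed in $\FF_q$, we have:
\begin{enumerate}
\item $\xi(\alpha,u)\equiv\xi_\ell(\alpha,\alpha u_i)$ whenever $u$ lies on the line $\ell$ in direction $i$;
\item $\xi(\alpha,u)\,\eta(v)\equiv\omega(\alpha\lambda_v(u))$;
\item $\omega(1)\equiv\kappa Js^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Replace $g_{u_i}$ with $t+u_i\sigma t$ and move $u_i$ to the left, next to $\alpha$. Then reduce $\alpha u_i$ modulo $\Phi$, using Lemma \ref{gates}(3).

(2) Put $G_i=g_{u_1}\cdots g_{u_i}$, $H_i=h_{v_i}\cdots h_{v_1}$ and $Y_i=P_1G_iJH_iP_0$. Lemma \ref{gates}(1) and (2), followed by \eqref{r1} and \eqref{r3}, give
\begin{align*}
Y_i&\equiv P_1G_{i-1}\cdot P_1(1+u_i\sigma)\,tJt^{-1}(1+v_i\sigma)P_0\cdot H_{i-1}P_0\\
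&\equiv P_1G_{i-1}\,(u_i+v_i)J\,H_{i-1}P_0\ \equiv\ (u_i+v_i)\,Y_{i-1},
\end{align*}
with a bound independent of $i$. Also $Y_0\equiv J$.

Multiply the $i$-th congruence on the left by $\prod_{j>i}(u_j+v_j)$, computed in $\FF_2[x]$. This product has degree less than $Nb$, so it is short. Concatenating, we get $Y_N\equiv\prod_i(u_i+v_i)\,J$. Since $\xi(\alpha,u)\eta(v)=\kappa s^k\alpha Y_N$, it remains to reduce modulo $\Phi$.

(3) This follows from $sJ=Js$.
\end{proof}

\section{Relations in the group}\label{rel}

For $g\in F_T$, let $D_i(g)\in F_S$ be the word obtained by applying $D_i$ to each letter, and put $e_{ij}(g)=D_i(g)\,e_{ij}\,D_i(g)^{-1}$. For $z\in\FF_2[F_T]$, let $e_{ij}(z)$ be the product of the words $e_{ij}(g)$ over the support of $z$, in some fixed order. It represents the elementary matrix whose $(i,j)$ entry is the image of $z$ in $R$.

Since $\kappa J([\emptyset])=o$, the word
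$$w=e_{14}(\kappa J)$$
is non-trivial in $\Gamma$.

Let $\Sigma$ be the following finite set of relations of $\Gamma$, where $g,g'$ range over $T$:
\begin{enumerate}
\item[(a)] $[D_i(g),D_j(g')]=1$ for $i\ne j$;
\item[(b)] $[D_l(g),e_{ij}]=1$ for $l\notin\{i,j\}$, and $[D_i(g)D_j(g),e_{ij}]=1$;
\item[(c)] $e_{ij}^2=1$, $[e_{ij},e_{jl}]=e_{il}$, and $[e_{ij},e_{lm}]=1$ for $j\ne l$ and $i\ne m$;
\item[(d)] $e_{13}(\rho)=e_{14}(\rho)=1$ for $\rho\in\mathcal R$.
\end{enumerate}
Neither $\Sigma$ nor $w$ depends on $N$ or $k$. For words in $F_S$, we write $U\sim U'$ if $U^{-1}U'$ is a product of polynomially many conjugates of elements of $\Sigma^{\pm1}$.

\begin{theorem}\label{transfer}
Let $z,z'\in\FF_2[F_T]$ be short, and let $j\in\{3,4\}$. Then:
\begin{enumerate}
\item $e_{1j}(z)\,e_{1j}(z')\sim e_{1j}(z+z')$;
\item if $z\equiv z'$, then $e_{1j}(z)\sim e_{1j}(z')$;
\item $[e_{14}(z),e_{13}(z')]\sim1$ and $[e_{14}(z),e_{34}(z')]\sim1$;
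\item $e_{13}(z)\,e_{34}(z')\sim e_{14}(zz')\,e_{34}(z')\,e_{13}(z)$;
\item $D_4(g)^{-1}e_{14}(z)D_4(g)\sim e_{14}(zg)$ for every word $g$ of polynomial length.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g,h\in F_T$ have polynomial length. By (a), the word $D_i(g)D_j(g)$ can be rearranged into a word in the elements $D_i(g')D_j(g')$ with $g'\in T$. By (b), it then commutes with $e_{ij}$. With (a) and (b) again, we obtain
\begin{equation}\label{conj}
D_l(g)\,e_{ij}(h)\,D_l(g)^{-1}\sim
\begin{cases}
e_{ij}(gh)&\text{if }l=i,\\
e_{ij}(hg^{-1})&\text{if }l=j,\\
e_{ij}(h)&\text{otherwise.}
\end{cases}
\end{equation}
Each case takes a number of relations at most quadratic in $|g|+|h|$.

If $(i,j)\ne(l,m)$, then each of the two pairs contains an index that is missing from the other. Conjugating the relations (c) by diagonal words at those two indices, and using \eqref{conj}, gives
\begin{equation}\label{st}
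[e_{ij}(g),e_{jl}(h)]\sim e_{il}(gh),\qquad[e_{ij}(g),e_{lm}(h)]\sim1 ,
\end{equation}
the second for $j\ne l$, $i\ne m$ and $(i,j)\ne(l,m)$.

Now let $j\in\{3,4\}$. By \eqref{st}, $e_{1j}(g)\sim[e_{12}(g),e_{2j}(1)]$, and $e_{1j}(h)$ commutes with both entries of this commutator. Hence $[e_{1j}(g),e_{1j}(h)]\sim1$. Since also $e_{1j}(g)^2\sim1$, statement (1) follows by reordering and cancelling. Statement (5) follows from (1) and \eqref{conj}.

Conjugating (d) by $D_1(g)D_j(h)^{-1}$ gives $e_{1j}(g\rho h)\sim1$ for $\rho\in\mathcal R$. Together with (1), this proves (2). Statement (3) follows from \eqref{st}.

For (4), move each factor $e_{13}(g)$ to the right of each factor $e_{34}(h)$. Each move creates a factor $e_{14}(gh)$. These new factors commute with all the others, and we collect them on the left using (1).
\end{proof}

We now set
$$X(\alpha,u)=e_{13}(\xi(\alpha,u)),\quad X_\ell(\beta,\gamma)=e_{13}(\xi_\ell(\beta,\gamma)),\quad Z(v)=e_{34}(\eta(v)),\quad W(\gamma)=e_{14}(\omega(\gamma)).$$
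Theorems \ref{code} and \ref{transfer} give the following.

\begin{corollary}\label{heis}
Up to $\sim$, these words have the following properties.
\begin{enumerate}
\item The maps $\alpha\mapsto X(\alpha,u)$, $X_\ell$ and $W$ are homomorphisms from $\FF_q$, $\FF_q^2$ and $\FF_q$ respectively.
\item $X(\alpha,u)$ equals $X_\ell(\alpha,\alpha u_i)$ whenever $u$ lies on the line $\ell$ in direction $i$.
\item $X(\alpha,u)$ commutes with $X(\alpha',u')$, for all $\alpha,\alpha',u,u'$.
\item $W(\gamma)$ commutes with all the words $X(\alpha,u)$, $X_\ell(\beta,\gamma')$ and $Z(v)$.
\item $X(\alpha,u)Z(v)$ equals $W(\alpha\lambda_v(u))Z(v)X(\alpha,u)$.
\item $W(1)$ is a conjugate of $w$.
\end{enumerate}
\end{corollary}

\section{The lower bound}\label{low}

\begin{theorem}\label{dimension}
There is a constant $C_1$ such that the following holds for all large $N$. If $\phi\colon F_S\to U(n)$ is an $\varepsilon$-representation of $\Sigma$ with $\varepsilon\le N^{-C_1}$ and $\|\phi(w)-1\|\ge1/2$, then
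$$n\ge2^{2^{N-1}}.$$
\end{theorem}

\begin{proof}
Fix $m\ge2$ with $c_0m\ge C_0+1$, where $c_0,C_0$ are the constants of Theorem \ref{test}. Let $k$ be the least integer such that $q=2^{2\cdot3^k}\ge N^m$. Increasing $k$ by one cubes $q$, so $q\le N^{3m}$. In particular $b\le N$ for large $N$, and Corollary \ref{heis} applies.

We use the same symbols for words and for their images under $\phi$. We write $Y\approx Y'$ if $\|Y-Y'\|\le N^C\varepsilon$. Here $C$ is an absolute constant, which will be increased a bounded number of times. All the statements of Corollary \ref{heis} hold up to $\approx$. The constant $C_1$ is chosen after the last increase of $C$.

\emph{Step 1: we make $W$ scalar.} By Lemma \ref{round}, there is a representation $\widetilde W$ of $\FF_q$ with $\widetilde W(\gamma)\approx W(\gamma)$ for all $\gamma$. By Corollary \ref{heis}(6), $\|\widetilde W(1)-1\|\ge1/4$. So the $(-1)$-eigenspace of $\widetilde W(1)$ has normalized dimension at least $1/64$. Hence there is $\theta\in\FF_q\setminus\{0\}$ such that the projection
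$$\Pi=\EE_\gamma\,\chi(\theta\gamma)\widetilde W(\gamma)$$
has $\tau(\Pi)\ge1/(64q)$. On its range, $\widetilde W(\gamma)$ acts as the scalar $\chi(\theta\gamma)$.

Let $Y$ be any of the unitaries $X(\alpha,u)$, $X_\ell(\beta,\gamma)$, $Z(v)$. By Corollary \ref{heis}(4), $Y\Pi\approx\Pi Y$. So the contraction $Y_0=\Pi Y\Pi$ satisfies $Y_0^*Y_0\approx\Pi$. By polar decomposition there is a unitary $Y'$ of $\Pi\CC^n$, extended by zero, with $Y'\approx Y_0\approx Y\Pi$.

We replace $\CC^n$ with $\Pi\CC^n$, and each $Y$ with $Y'$. Renormalizing the trace multiplies errors by at most $8\sqrt q$. The relations in Corollary \ref{heis}(1), (2), (3) and (5) each involve a bounded number of these unitaries. Thus (1), (2) and (3) still hold up to $\approx$, and (5) becomes
\begin{equation}\label{twist}
Z(v)^{-1}X(\alpha,u)Z(v)\approx\chi(\theta\alpha\lambda_v(u))\,X(\alpha,u).
\end{equation}
The dimension has not increased.

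\emph{Step 2: we apply the test.} Apply Lemma \ref{round} to the maps
$$\alpha\mapsto X(\alpha,u),\qquad(\beta,\gamma)\mapsto X_\ell(\beta,\gamma),\qquad(\alpha,\alpha')\mapsto X(\alpha,u)X(\alpha',u').$$
We obtain representations $\widehat A^u$, $\widehat B^\ell$ and $\widehat M^{u,u'}$, with associated measurements $A^u$, $B^\ell$ and $M^{u,u'}$. For $u$ on a line $\ell$ in direction $i$, and for all $\alpha$ and $u'$,
$$\widehat B^\ell(\alpha,\alpha u_i)\approx\widehat A^u(\alpha),\qquad\widehat M^{u,u'}(\alpha,0)\approx\widehat A^u(\alpha),\qquad\widehat M^{u,u'}(0,\alpha)\approx\widehat A^{u'}(\alpha).$$

We identify the index $(a_0,a_1)$ of $B^\ell$ with the affine function $f(u)=a_0+a_1u_i$. Then $\widehat B^\ell(\alpha,\alpha u_i)=\sum_f\chi(\alpha f(u))B^\ell_f$. By \eqref{parseval}, the hypotheses of Theorem \ref{test} hold with $\delta=(N^C\varepsilon)^2$. Let $(G_f)$ be the measurement given by that theorem, and put
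$$U(\alpha,u)=\sum_f\chi(\alpha f(u))\,G_f .$$
By \eqref{parseval} again,
$$\EE_{\alpha,u}\|U(\alpha,u)-\widehat A^u(\alpha)\|^2\le2C_0N^{C_0}\big(\delta^{c_0}+q^{-c_0}+e^{-c_0N}\big).$$
By the choice of $m$, the right side tends to $0$ as $N\to\infty$, provided that $C_1$ is large enough. Since $\widehat A^u(\alpha)\approx X(\alpha,u)$, it follows from \eqref{twist} that, for large $N$ and every $v\in\{0,1\}^N$,
\begin{equation}\label{shift}
\EE_{\alpha,u}\big\|Z(v)^{-1}U(\alpha,u)Z(v)-\chi(\theta\alpha\lambda_v(u))\,U(\alpha,u)\big\|^2\le\tfrac14 .
\end{equation}

\emph{Step 3: we count the outcomes.} Fix $v$ and put $G'_f=Z(v)^{-1}G_fZ(v)$. The two operators compared in \eqref{shift} are the Hermitian unitaries
$$\sum_f\chi(\alpha f(u))\,G'_f\qquad\text{and}\qquad\sum_f\chi(\alpha f(u))\,G_{f+\theta\lambda_v}.$$
Taking the trace of their product and averaging over $\alpha$ and $u$, we get
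$$\frac78\le\sum_{f,f'}\tau(G'_fG_{f'+\theta\lambda_v})\Pr_u[f(u)=f'(u)]\le\sum_f\tau(G'_fG_{f+\theta\lambda_v})+\frac Nq .$$
For the second inequality we used that the traces are non-negative and have sum $1$.

Let $p(f)=\tau(G_f)=\tau(G'_f)$. This is a probability measure supported on at most $n$ polynomials, and $\tau(G'_fG_{f'})\le\min(p(f),p(f'))$. Since $N/q\le1/N$, for large $N$ we obtain
$$\sum_f\min\big(p(f),p(f+\theta\lambda_v)\big)\ge\frac12\qquad\text{for every }v\in\{0,1\}^N.$$
The $2^N$ polynomials $\theta\lambda_v$ are linearly independent over $\FF_2$. Lemma \ref{entropy} now gives $n\ge2^{2^{N-1}}$.
\end{proof}

\begin{corollary}\label{lower}
There are a finite set $E\subset\Gamma$ and $c>0$ such that $\hlp_E(r)$, $\sof_E(r)$ and $\Fol_\Gamma(r)$ are at least $\exp(\exp(r^c))$ for all large $r$.
\end{corollary}

\begin{proof}
Take $E$ and $C$ from Lemma \ref{profiles}(2), applied to $\Sigma$ and $w$. Theorem \ref{dimension}, with $N=\lfloor(r/C)^{1/C_1}\rfloor$, gives the bound for $\hlp_E$. The other two bounds follow from Lemma \ref{profiles}(1), after decreasing $c$.
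\end{proof}

Theorem \ref{folner} and Corollaries \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\end{document}
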